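\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Bd}{Bd}

\title{\large\bf A UNIVERSAL LINK AND A UNIVERSAL ORBIFOLD\\
FOR NON-ORIENTABLE 3-MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that $P^2\times S^1$ contains a link over which every closed
non-orientable 3-manifold is a branched cover. We also show that every compact
3-manifold, orientable or not, is the quotient of $\HH^3$ by a finite index
subgroup of the reflection group of the right-angled dodecahedron, or of any
other compact right-angled polyhedron.
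\end{abstract}

\section*{Introduction}

It has been known since 1974 that three sheets and a branching knot are enough to
present any closed orientable 3-manifold as a cover of $S^3$ (cf.\ \cite{H74},
\cite{Hi74} and \cite{M74}). If the number of sheets is left free, the branching
set can be fixed once and for all. The first such \emph{universal link} is due to
W.~Thurston \cite{T82}, and simpler ones were found by H.M.~Hilden, M.T.~Lozano
and J.M.~Montesinos (cf.\ \cite{HLM83} and \cite{HLM85}). With W.C.~Whitten, they
also exhibited a hyperbolic orbifold whose finite covers have all the closed
orientable 3-manifolds as underlying spaces \cite{HLMW87}.

For non-orientable manifolds the role of $S^3$ is played by $P^2\times S^1$,
where $P^2$ is the projective plane. Indeed, I.~Berstein and A.L.~Edmonds
\cite{BE79} proved that \emph{every closed non-orientable 3-manifold is a cover of
$P^2\times S^1$ branched over a link}. V.~N\'u\~nez \cite{N98} found a link in the
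twisted $S^2$-bundle over $S^1$ which is universal for the closed orientable
3-manifolds with positive first Betti number. Whether $P^2\times S^1$ contains a
link which is universal for the non-orientable ones remained open. This is
Problem 5.2 in the recent paper \cite{GGRR25} by F.~Gonz\'alez-Acu\~na,
A.~Guzm\'an-Trist\'an, J.~Rodr\'\i guez-Viorato and J.A.~Rodr\'\i guez Migueles.

The geometric form of the problem was raised by D.~Panov and A.~Petrunin
\cite[Section 2]{PP12}. Sharpening a question of M.~Gromov, they asked for one
hyperbolic $m$-orbifold whose finite covers give all compact smooth
$m$-manifolds. For $m=3$ they suggested that the right-angled dodecahedron should
give all the closed manifolds, orientable or not, and they proved that the
underlying spaces of its covers have arbitrary finitely presented fundamental
groups.

Here we solve the first problem, and the second one in dimension three.

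\begin{theorem}\label{link/thm}
There is a link $U\subset P^2\times S^1$ such that every closed non-orientable
3-manifold is a branched cover of $P^2\times S^1$ with branching set exactly $U$
and with all branching indices at most $2$.
\end{theorem}

\begin{theorem}\label{orbifold/thm}
Let $W$ be the reflection group of a compact polyhedron in $\HH^3$ whose dihedral
angles belong to $\{\pi/2,\pi/4,\pi/8,\dots\}$. Then every compact 3-manifold is
homeomorphic to $\HH^3/\Gamma$ for some finite index subgroup $\Gamma\subset W$.
More precisely, these quotients are exactly the compact connected polyhedra in
which the link of every point is a 2-sphere, a 2-disk or a projective plane.
\end{theorem}

We work in the PL category, and our 3-manifolds are connected. A map $p:M\to N$
of closed 3-manifolds is a \emph{covering branched over} a link $L$ if it is an
ordinary covering of finite degree $d$ over $N-L$ and its germ at each point is
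equivalent to $(z,t)\mapsto(z^k,t)$ on $\C\times\R$. The integer $k$ is the
\emph{branching index}. The image of the points with $k>1$ is the \emph{branching
set}, a sublink of $L$. We call \emph{label} of a strand of $L$ the monodromy of a
meridian around it, an element of the symmetric group $\Sigma_d$. The covering is
\emph{simple} if the labels of its branching set are transpositions. We call it
\emph{full} if, in addition, its monodromy group is all of $\Sigma_d$.

Section \ref{moves/sec} collects the moves we need. Theorem \ref{link/thm} is
proved in Sections \ref{ribbon/sec} and \ref{link/sec}, by making the branching
link part of a periodic pattern and passing to the quotient. This scheme is the
usual one for universal branching sets (cf.\ \cite{T82}, \cite{HLMW87} and
\cite{PZ05}). The difficulty in $P^2\times S^1$ is that no trivial sheet can be
added to a covering, so the link has to be broken up by using only the sheets
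already present. Sections \ref{folding/sec} and \ref{orbifold/sec} contain the
proof of Theorem \ref{orbifold/thm}, which does not depend on Theorem
\ref{link/thm} or on the theorem of Berstein and Edmonds.

\section{Some moves on branched coverings}\label{moves/sec}

The operations of this section are classical. We state them in the form in which
they will be used.

\medskip
\noindent{\bf Simplification.}
Every branched covering is homotopic to a simple one (cf.\ \cite{BE79}). In fact,
along a curve of points of index $k>1$ the map is $z\mapsto z^k$ on the normal
disks. Near the centers we replace it by $z\mapsto z^k+az+b$, where $a$ and $b$
are small sections of the appropriate plane bundles over the curve. Whether these
bundles are orientable or not, $a$ can be taken nowhere zero. Then each disk has
$k-1$ distinct simple critical values, and a generic $b$ separates the critical
values coming from different disks.

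A simple covering which is onto on $\pi_1$ is full. Indeed, the orbits of the
normal subgroup generated by the labels define an unbranched intermediate
covering, which must be trivial. So this subgroup is transitive and generated by
transpositions.

\medskip
\noindent{\bf Fingers.}
By pushing a small arc of the branching link along a path we get a \emph{finger},
made of two parallel strands with the same label. This is just an isotopy. A loop
around both strands has trivial monodromy, so the finger does not affect the other
labels. If the path makes a detour along a loop, the label of the finger beyond
the detour is conjugated by the monodromy of that loop. In a full covering we can
therefore bring to any place a finger labelled by any transposition.

\medskip
\noindent{\bf Move 1.}
Suppose that a ball meets the branching link of a simple covering in a trivial
tangle of two arcs with non-commuting labels. Its preimage consists of one ball
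with three sheets and $d-3$ balls with one sheet. The Montesinos move
(cf.\ \cite{M85}) inserts three half twists between the arcs. It changes neither
the monodromy outside the ball nor the description of the preimage, hence it
preserves the covering manifold.

In this way \emph{the four ends can be reconnected according to either of the
other two pairings, by arcs each of which is unknotted}. Think of the arcs as
vertical. One pairing is given by the move itself. For the other, create two
opposite crossings, regard one of them as a half twist between two horizontal
arcs, and use the move to replace it by two half twists of the opposite sign. Now
the upper ends are joined to each other, and so are the lower ones. We say in this
case that the two strands have been \emph{cut}.

\medskip
\noindent{\bf Move 2.}
Let two spaces $Y_1$ and $Y_2$ contain copies of the solid torus
$T=D^2\times S^1$, with meridian $\mu$ and longitude $\lambda$. Consider the band
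\[
A=\{(re^{in\theta/2},e^{i\theta}) : -1/2\le r\le 1/2\}\subset T
\]
with $n$ half twists. To \emph{cross-glue} $Y_1$ and $Y_2$ along $A$ means to cut
both along $A$ and to join each local side of one cut to the opposite side of the
other. The two copies of $T$ are thus replaced by a double cover of $T$ branched
over $\Bd A$. Two maps defined on $Y_1$ and $Y_2$ and agreeing on $T$ induce a map
on the resulting space.

The torus $T$ cut along $A$ is a collar of $\Bd T$. In angular coordinates
$(\alpha,\theta)$ the gluing is
$(\alpha,\theta)\mapsto(n\theta-\alpha,\theta)$, which takes $\lambda$ to
$\lambda+n\mu$. Consequently, \emph{if $Y_2$ is a 3-sphere in which $T$ is
unknotted and $\lambda$ bounds a disk outside $T$, the result is the surgery on
$Y_1$ along the core of $T$ with framing $\lambda+n\mu$} (cf.\ \cite{M78}).

\section{Ribbon presentations}\label{ribbon/sec}

By a \emph{ribbon} we mean a family of parallel strands of the branching link
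lying side by side on a narrow strip. We read their labels from left to right,
with the base point in front of the strip. A ribbon is \emph{good} if they are
\[
(x,x,y,y)\qquad\text{or}\qquad(\sigma,x,x,y,y,\tau),
\]
where none of the pairs $\{x,y\}$, $\{\sigma,x\}$, $\{y,\tau\}$ commutes.

A good ribbon can be cut across at any place by Move 1. In the second case we cut
the three consecutive pairs. In the first case we cut the two inner strands, and
then the two outer ones, after bringing them together in front of the strip. The
tangle inserted in this way does not depend on the labels, and none of its arcs
goes from one end to the other.

\begin{lemma}\label{ribbon/lem}
There is a finite list of tangles in a ball, each with at most six ribbons leaving
it, with the following property. The branching link of any full covering of degree
$d\ge3$ of a closed 3-manifold is isotopic to a union of tangles from the list,
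joined by good ribbons.
\end{lemma}

\begin{proof}
Let $L$ be the branching link. The sign of the monodromy is a mod 2 cohomology
class of the complement of $L$ which is non-zero on every meridian. Dually, $L$
bounds a compact surface $F$, possibly non-orientable. We discard its closed
components and view $F$ as a union of small disks and narrow bands, with one, two
or three band ends attached to each disk. Then we push two fingers with
non-commuting labels into a small ball away from $F$. We count these two fingers
among the bands of $F$.

From that ball we extend the two fingers side by side, as a ribbon with labels
$(x,x,y,y)$. We lead this ribbon along a path which runs once along the middle of
every band of $F$, lying flat on it. Wherever it goes, $x$ and $y$ are conjugated
simultaneously, so they never commute. Along a band, together with the two sides
of the band, we get a ribbon with labels $(\sigma,x,x,y,y,\tau)$.

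Before entering a band, we are free to insert a detour along any loop in the
complement of $L$. This conjugates $(x,y)$ by an arbitrary element of $\Sigma_d$
and leaves $\sigma$, $\tau$ and the earlier labels unchanged. Hence $(x,y)$ can be
made any ordered pair of non-commuting transpositions. Up to renumbering the
sheets, there are three cases for $(\sigma,\tau)$, and the following choices make
the ribbon good:
\[
\begin{array}{cc|cc}
\sigma&\tau&x&y\\ \hline
(1\,2)&(1\,2)&(1\,3)&(2\,3)\\
(1\,2)&(1\,3)&(1\,3)&(1\,2)\\
(1\,2)&(3\,4)&(1\,3)&(2\,3)
\end{array}
\]

Between one band and the next, the path may pierce $F$ at finitely many points. We
place these points far from each other on the bands, between a side and the middle
track. The piercing ribbon has trivial total monodromy, so it does not change the
labels along the pierced band.

The link now consists of good ribbons, except in small balls around the disks of
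$F$, the piercing points and the two ends of the path. At a disk there are at most
three band ends, and the path enters or leaves once at each of them, which makes
at most six ribbons. There are four ribbons at a piercing point, five at the start
of the path and one at its end. In each of these situations the fingers can be
drawn in a way fixed once and for all, since all twisting can be left to the
ribbons. This gives the finite list.
\end{proof}

\section{Getting the universal link}\label{link/sec}

Let $\Lambda$ be the group of the isometries
\[
(x_1,x_2,x_3)\mapsto(\varepsilon_1x_1+a_1,\ \varepsilon_2x_2+a_2,\ x_3+a_3)
\]
of $\R^3$, where $\varepsilon_i=\pm1$, $a_i\in\Z$, and $a_1,a_2$ are both even if
$\varepsilon_1\varepsilon_2=1$ and both odd otherwise. Its only non-trivial
elements with fixed points are the half turns about the vertical lines through
$\Z^2$. The quotient of the $(x_1,x_2)$-plane by the orientation preserving
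elements is a sphere with four cone points, on which the other elements induce a
free involution. Thus $N=\R^3/\Lambda$ is $P^2\times S^1$, and the rotation axes
project onto a link $S\subset N$ with two components.

Let $\Lambda'\subset\Lambda$ have finite index and put $N'=\R^3/\Lambda'$. For odd
$k$, multiply by $k$ the translation parts of the elements of $\Lambda'$. The
resulting group $\Lambda'_k$ is conjugate to $\Lambda'$ by a dilation, and it is
still contained in $\Lambda$. So $N'_k=\R^3/\Lambda'_k$ is a copy of $N'$ enlarged
$k$ times and tiled by unit cubes. The projection
\[
q_k:N'_k\to N
\]
is a covering branched over $S$, with indices at most $2$.

\begin{lemma}\label{short/lem}
There is an absolute constant $m\in\mathbb N$ with the following property. If $M$
is a full cover of degree at least $3$ of some $N'$, then for some odd $k$ there
is a simple covering $M\to N'_k$ whose branching link avoids the rotation axes of
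$\Lambda'_k$ and has all its components lifting to closed polygons of length at
most $m$ in the cubic grid of mesh $1/m$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{ribbon/lem}, and think of the tangles and the ribbons as the
vertices and the edges of a graph in $N'$. By an isotopy, we place each tangle or
its mirror image in a standard way inside a tiny cube, with the ribbons leaving
through the centers of distinct faces. We also make the edges polygonal, with
sides parallel to the coordinate axes. For large odd $k$ we can then move the
graph into the 1-skeleton dual to the tiling of $N'_k$.

Now multiply $k$ by a large odd number. The graph stays in the dual 1-skeleton and
the twisting of the ribbons is unchanged, while each straight side crosses as many
cubes as we wish. Therefore we can arrange that the ribbons cross the faces of the
cubes at their centers, parallel to an edge, and that every cube met by the graph
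contains one of the following: a tangle of the list, a piece of ribbon bent at a
right angle, a piece of ribbon with a quarter twist, or a straight untwisted piece
of ribbon. We can also arrange that, of any two cubes which are consecutive along
the graph, at least one is of the last kind.

Cut the ribbon in every cube of the last kind. This does not change $M$. Each
component of the new link lies in the union of one cube and its neighbors along
the graph. Moreover, the contents of the cubes belong to a finite list which does
not depend on $M$. We draw all of them in one sufficiently fine grid, and the
lemma follows.
\end{proof}

The next lemma will ensure that no component of the universal link is left
unbranched. Notice that $z\mapsto z^5$ commutes with the antipodal map of the
Riemann sphere. Hence it induces a branched covering $N\to N$ which is onto on
$\pi_1$. By simplification we get a full covering $g_0:N\to N$ of degree $5$.

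\begin{lemma}\label{exact/lem}
For every link $V\subset N$ there is a simple covering $g:N\to N$ which is a local
homeomorphism along $V$ and maps $V$ into its own branching set.
\end{lemma}

\begin{proof}
It is enough to achieve this after an isotopy of $V$. By general position, $g_0$
embeds $V$ as a link $J$ disjoint from the branching set. Consider a component
$V_i$ and its image $J_i$, and number the sheets at a point of $J_i$ so that $V_i$
lies in sheet $5$. The monodromy of $J_i$ fixes $5$. We can multiply it by any
transposition fixing $5$, by pushing $J_i$ across a strand with that label. This
lifts to an isotopy of $V$, since the sheet of $V_i$ is unbranched there. So we
may assume that the monodromy of $J_i$ is $(2\,3)$.

Having done this for all $i$, take disjoint thin tubular neighborhoods $T_i$ of
the $J_i$. Bring into $T_i$ a finger labelled $(1\,2)$ and let it run once around,
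parallel to $J_i$ and missing $J$. Its tip comes back with label $(1\,3)$. Apply
Move 1 in a small ball of $T_i-J_i$ which contains the tip and an initial piece of
one strand of the finger, choosing the pairing which closes up that strand. We get
a component $J_i'$ of the branching link which is isotopic to $J_i$ in $T_i$.

These changes take place away from $J$, so they preserve the pair $(N,V)$ up to
homeomorphism. All the monodromy inside $T_i$ still fixes $5$. Hence the component
of the preimage of $T_i$ which contains $V_i$ is mapped homeomorphically onto
$T_i$, and inside it we can isotope $V_i$ to the lift of $J_i'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{link/thm}]
The simple closed polygons of length at most $m$ in the grid of mesh $1/m$ fall
into finitely many $\Lambda$-orbits. Let $C_1,\dots,C_r$ represent them. By
general position, there are polygons $C_i'$, each isotopic to $C_i$ inside its
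$1/(10m)$-neighborhood, whose projections to $N$ are embedded, disjoint from each
other and disjoint from $S$. Let $V$ be the union of these projections and $S$.
Let $g$ be given by Lemma \ref{exact/lem}, and define $U$ to be the branching set
of $g$.

Given a closed non-orientable $M$, take a branched covering $M\to N$ by
\cite{BE79}. Make it simple and compose it, in general position, with $g_0$. The
composite is simple, and it lifts to the unbranched cover $N'=\R^3/\Lambda'$ of
$N$ determined by the image of $\pi_1(M)$. The lift is onto on $\pi_1$, hence
full. Its degree is at least $5$, because $g_0$ is onto on $\pi_1$.

Now let $p:M\to N'_k$ be given by Lemma \ref{short/lem}. Each component of its
branching link is the projection of $\gamma C_i$ for some $\gamma\in\Lambda$ and
some $i$. Replace it by the projection of $\gamma C_i'$. These replacements occur
in disjoint tubes, so they amount to an isotopy. Then $q_k\circ p$ is branched
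over $V$. Its indices are at most $2$, since $q_k$ is unbranched along the
branching link of $p$.

Finally, $g\circ q_k\circ p$ is branched over $U$, because $g(V)\subset U$. Its
branching set is the whole of $U$, since this is already true for $g$. Its indices
are at most $2$, since $g$ is simple and is a local homeomorphism along $V$.
\end{proof}

\section{Folding presentations}\label{folding/sec}

From now on, $X$ is a compact connected polyhedron whose links are 2-spheres,
2-disks or projective planes, and $B$ is a 3-ball. The letter $R$ stands for a
group generated by reflections in some of the coordinate planes of $\R^3$. These
planes are its \emph{mirrors}, and their number is its \emph{rank}.

A \emph{folding} is a map $\varphi:X\to B$ whose germ at every point is equivalent
to the germ at the origin of one of the following quotient maps:
\begin{itemize}
\item[(a)] $\R^3\to\R^3/R$;
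\item[(b)] $\R^3/\langle r\rangle\to\R^3/R$, where $r\in R$ is a reflection;
\item[(c)] $\R^3/\{\pm1\}\to\R^3/R$, where $R$ has rank $3$.
\end{itemize}
The points of positive rank are those mapped to $\Bd B$. The image of the points
of rank at least $2$ is a graph in $\Bd B$, which we call the \emph{corner graph}.

A \emph{link with whiskers} is a link in $\Int B$ together with finitely many
disjoint arcs joining it to $\Bd B$. In a \emph{branched folding} we also allow
the germs
\begin{itemize}
\item[(d)] $(z,t)\mapsto(z^2,t)$;
\item[(e)] $(z,t)\mapsto(z^2,|t|)$.
\end{itemize}
We require the image of these points, the \emph{branching set}, to be a link with
whiskers disjoint from the corner graph.

We always fold $S^3=B\cup_{\Bd B}B$ onto $B$ in the obvious way. After a small
isotopy, any link in $S^3$ crosses $\Bd B$ along short symmetric segments, and
otherwise has an embedded image in $B$. This image is then a link with whiskers,
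and it can be made to avoid any given graph in $B$.

\begin{lemma}\label{surgery/lem}
Suppose that $X$ has a branched folding. Let $K$ be a knot in the interior of the
manifold part of $X$, with a solid torus neighborhood. Then any integral surgery
on $K$ has a branched folding.
\end{lemma}

\begin{proof}
We may assume that $K$ contains only points of type (a) with rank $0$ or $1$, and
that it is transverse to the surface formed by the latter. Each crossing of this
surface reverses the orientation pulled back from $B$, so there is an even number
of crossings. Therefore, on a neighborhood $T$ of $K$, the map to $B$ lifts to an
immersion in $S^3$. After a small isotopy of $K$ and a shrinking of $T$, this
immersion is an embedding. So we regard $T$ as contained in both $X$ and $S^3$.

The torus $T\subset S^3$ can be unknotted by crossing changes, that is by $\pm1$
surgeries on the components of a trivial link in $S^3-T$. We perform each of them
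by Move 2, cross-gluing a further copy of $S^3$ along a M\"obius band. The result
is a 3-sphere in which $T$ is unknotted, and its map to $B$ is unchanged on $T$.
We cross-glue it to $X$ along a band in $T$. By varying the number of half twists
we get all the integral surgeries on $K$.

The new branching occurs over the boundaries of the bands. We put these in general
position as explained above, avoiding the corner graph and the old branching set.
Then the new germs are of types (d) and (e).
\end{proof}

\begin{lemma}\label{branched/lem}
Every $X$ has a branched folding.
\end{lemma}

\begin{proof}
We begin with some examples. The identity folds $B$. Taking absolute values of the
coordinates folds the cone $[-1,1]^3/\{\pm1\}$ over $P^2$, and also
$P^2\times[0,1]=(S^2/\{\pm1\})\times[0,1]$. The solid torus and the solid Klein
bottle are the quotients of $[-1,1]^2\times\R$ by
$(x_1,x_2,x_3)\mapsto(\pm x_1,x_2,x_3+2)$, and they are folded by
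$(|x_1|,|x_2|,\operatorname{dist}(x_3,2\Z))$. The double of a folding along the
boundary is a folding. This takes care of the suspension of $P^2$ and of the
twisted $S^2$-bundle over $S^1$.

Boundary connected sums of folded spaces are folded. It suffices to glue two small
boundary disks of rank $1$, after giving them the same image by a homeomorphism of
$B$. Along the edge of the glued disk the germ is (b) with rank $2$. Interior
connected sums of spaces with branched foldings have branched foldings. Here it
suffices to cross-glue one sheet of each over a small disk in $\Int B$.

Every closed surface is a connected sum of a sphere, tori, Klein bottles and at
most one $P^2$. So each boundary component of $X$ with even Euler characteristic
bounds a folded handlebody, orientable if the surface is. The remaining boundary
components and the singular points of $X$ are even in total number, because the
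boundary of a compact 3-manifold has even Euler characteristic. Group them in
pairs. Each pair is realized by $P^2\times[0,1]$, by the cone or by the
suspension, with handlebodies summed along the boundary. Let $X_0$ be the
connected sum of $S^3$ and all these pieces, together with the twisted
$S^2$-bundle if the manifold part of $X$ is non-orientable. Then $X_0$ has a
branched folding.

By Lemma \ref{surgery/lem}, it remains to obtain $X$ from $X_0$ by integral
surgeries. This is the usual cobordism argument (cf.\ \cite{L62} and \cite{L63}
for the closed case). Remove open cone neighborhoods of the singular points. We
get manifolds $Y$ and $Y_0$ with the same boundary, both orientable or both
non-orientable. Join corresponding boundary components by cylinders, in an
orientable way in the first case. Since the oriented and unoriented bordism groups
vanish in dimension $3$, we obtain a connected cobordism from $Y_0$ to $Y$ which is
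a product along the boundary and is orientable in the first case.

Decompose it without 0-handles and 4-handles. The level after the 1-handles is the
connected sum of $Y_0$ and copies of $S^2\times S^1$. In the non-orientable case
this is seen by sliding a foot of each twisted 1-handle around an orientation
reversing loop. Such a sum is related to $Y_0$ by integral surgeries. In the same
way, the level before the 3-handles is related to $Y$. The 2-handles give integral
surgeries between these two levels.
\end{proof}

\section{Getting the universal orbifold}\label{orbifold/sec}

To get rid of the branching set, we fold $B$ once more, along mirrors which
contain it. Let $\psi:B\to B'$ be a folding between 3-balls. At a point of $\Bd B$
we count as mirrors of $\psi$ only those different from $\Bd B$. We say that
$\psi$ is \emph{adapted} to a link with whiskers $L\subset B$ if at every $y\in L$
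one of the following holds:
\begin{itemize}
\item $\psi$ has just one mirror, and it contains the germ of $L$;
\item $y\in\Int B$, $\psi$ has two mirrors, and in model coordinates $L$ is the
axis contained in one of them and perpendicular to the other.
\end{itemize}

\begin{lemma}\label{compose/lem}
Let $\varphi:X\to B$ be a branched folding with corner graph $G$, and let
$\psi:B\to B'$ be adapted to its branching set. Then $\psi\circ\varphi$ is a
folding, after $\psi$ is changed by a small isotopy of $B$ supported near $G$.
\end{lemma}

\begin{proof}
The mirrors of $\psi$ trace a graph on $\Bd B$. By the isotopy, we arrange that
$G$ meets it in finitely many points, none of them a vertex of either graph, and
that at these points $G$ is perpendicular to the mirror in model coordinates.

Consider the germ of $\varphi$ at a point. If it has rank $0$, the composite has
the germ of $\psi$. If it has rank $1$, it is the identity or the doubling of a
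half-space, and $\psi$ folds this half-space along at most two perpendicular
mirrors. If it has rank $2$, then $\psi$ adds at most one mirror, perpendicular to
the corner line. If it has rank $3$, then $\psi$ adds none. In all these cases the
composite is of type (a), (b) or (c).

A germ of type (d) or (e) is determined by its arc of branching values. By
adaptedness, there are coordinates $(w,t)$ on $B$ in which this arc lies on the
$t$-axis and $\psi$ is the quotient by $w\mapsto\bar w$, together possibly with
$t\mapsto-t$ in case (d). Since $w=z^2$, the composite is the quotient by
$z\mapsto\bar z$ and $z\mapsto-\bar z$, and possibly by $t\mapsto-t$. This is of
type (a).
\end{proof}

\begin{lemma}\label{adapted/lem}
Every link with whiskers $L\subset B$ has an adapted folding.
\end{lemma}

\begin{proof}
Write $B=\Pi\times[-1,1]$, where $\Pi$ is a square, identified with
$\Pi\times\{0\}$. Shorten the whiskers by pulling the link along them. Then
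present the link as a plat drawn on $\Pi$, with the whiskers going from some of
its caps straight to the top side.

Take $L_0\subset\Pi$ with the same cyclic sequence of caps, cups and whiskers on
each component. For example, put the components side by side, and on one with $c$
caps let the caps join the positions $(1,2),\dots,(2c-1,2c)$ and the cups join
$(2,3),\dots,(2c-2,2c-1),(1,2c)$. The caps can be permuted and turned around at
will, carrying their whiskers with them, and the same is true of the cups. Hence
$(B,L)$ is homeomorphic to the pair obtained by inserting a pure braid in $L_0$.

The pure braid group is generated by the full twists on sets of consecutive
strands. So $(B,L)$ results from $(B,L_0)$ by $\pm1$ surgeries on circles
$\Bd(\delta\times[-h,h])$, where the $\delta$'s are disjoint segments in
$\Int\Pi$ transverse to $L_0$ and $h$ is small. We perform these surgeries by Move
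2, cross-gluing one copy of $S^3$ along a M\"obius band for each circle. The
result is a branched folding $\varphi:B_1\to B$ with empty corner graph. It is a
local homeomorphism along the copy of $L_0$ in the original sheet, and
$(B_1,L_0)\cong(B,L)$.

Let $C$ be the boundary of one of the M\"obius bands. Take points $a_\pm$ and
$b_\pm$ of $\Pi$ on the two sides of $\delta$, close to its two ends. We can draw
$C$ with four vertical segments through these points, joined by horizontal
segments over $a_+b_+$ and $a_-b_-$ at height $h$, over $a_+b_-$ at height $-h$,
and over $a_-b_+$ at height $-2h$. Exchanging the two sides of $\delta$ gives the
other sign of the half twist. Move the lowest segment in its level plane until it
lies over the zigzag $Z=a_-b_-a_+b_+$. This isotopy misses $L_0$, and afterwards
$C\subset Z\times[-1,1]$.

The zigzags are disjoint, so they are contained in one properly embedded arc
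$\ell\subset\Pi$. We take $\ell$ transverse to $L_0$ and disjoint from both ends
of each whisker. By a homeomorphism of $\Pi$, we make $\ell$ a median of the
square, crossed perpendicularly by $L_0$. Let $\psi_0$ be the quotient of $B$ by
the reflections in $\Pi$ and in $\ell\times[-1,1]$. It is a folding, adapted both
to the union of the curves $C$ and to $L_0$. By Lemma \ref{compose/lem}, with no
isotopy needed, $\psi_0\circ\varphi$ is a folding of $B_1$, and it is adapted to
$L_0$.
\end{proof}

By Lemmas \ref{branched/lem}, \ref{compose/lem} and \ref{adapted/lem},
\emph{every $X$ has a folding}. We still have to place its corner graph among the
edges of a hyperbolic polyhedron. For this we use large convex unions of chambers,
as in \cite{S78}, obtained by repeated doubling, as in \cite{A08}.

\begin{lemma}\label{double/lem}
Let $W$ be as in Theorem \ref{orbifold/thm} and let $G\subset\Bd B$ be a
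3-connected trivalent graph. There are a compact polyhedron $Q\subset\HH^3$, with
dihedral angles in $\{\pi/2,\pi/4,\dots\}$ and reflection group of finite index in
$W$, and a homeomorphism $B\to Q$ taking $G$ into the 1-skeleton of $Q$.
\end{lemma}

\begin{proof}
The union of a polyhedron with such angles and its mirror image in a face is a
polyhedron of the same kind, whose reflection group has index $2$ in the previous
one. Start from the polyhedron defining $W$, and fix an interior point $o$ and a
number $\rho$. As long as some face lies in a plane at distance less than $\rho$
from $o$, double along that face. The plane then meets the interior of the
polyhedron, and it is never used again. Only finitely many mirrors of $W$ are that
close to $o$, so the process stops at a polyhedron $Q$. Radial projection of
$\Bd Q$ from $o$ gives a cell decomposition of $S^2$, whose mesh tends to zero as
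$\rho\to\infty$.

Identify $\Bd B$ with $S^2$. Choose disjoint small closed disks $D_v$ around the
vertices of $G$, and let $A_e$ be the arc of the edge $e$ outside their interiors.
For a compact connected set $A\subset S^2$, the union $A^*$ of the boundaries of
the 2-cells meeting $A$ is a connected graph close to $A$. If $\rho$ is large, the
$D_v^*$ are pairwise disjoint, so are the $A_e^*$, and $A_e^*$ meets $D_v^*$
exactly when $v$ is an end of $e$.

In each $A_e^*$ take a shortest path between the two graphs $D_v^*$ which it
meets. In each $D_v^*$ take a minimal tree containing the ends of the three paths
arriving there. The union of these paths and trees is a subdivision of $G$. By
Whitney's uniqueness theorem for planar embeddings of 3-connected graphs, it is
the image of $G$ under a homeomorphism of the sphere, which we extend by coning.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbifold/thm}]
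A quotient of $S^2$ by a finite subgroup of $O(3)$ is a sphere, a disk or a
projective plane. So every $\HH^3/\Gamma$ has the stated form. Conversely, let $X$
be given and let $\varphi:X\to B$ be a folding.

Over $\Int B$ the map $\varphi$ is a trivial covering, with a finite set of sheets
$\Omega$. By the local models, the closure of each sheet is mapped
homeomorphically onto $B$. Take a triangulation of $\Bd B$ whose 1-skeleton
contains the corner graph. Over each open triangle $f$ the sheets are glued by a
permutation $\sigma_f$ of $\Omega$ with $\sigma_f^2=1$, whose fixed points
correspond to the boundary of $X$. Again by the local models,
\[
X=(\Omega\times B)/\!\sim\,,\qquad\text{where $\sim$ is generated by }
(\omega,y)\sim(\omega\sigma_f,y)\text{ for }y\in\bar f. \tag{$*$}
\]

Fix $y\in\Bd B$, and let $O\subset\Omega$ be the set of sheets meeting at one
point over $y$. A small disk of $\Bd B$ around $y$ is divided into at most three
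sectors, and all the $\sigma_f$ of one sector act on $O$ as the same coordinate
reflection of the model. In particular, the $\sigma_f$ of all the triangles around
$y$ commute.

Now split each vertex of the triangulation into a small trivalent tree. We get a
trivalent graph $G$, which is 3-connected because vertex splitting preserves this
property. Its regions correspond to the triangles, and we give them the same
permutations. Adjacent regions have commuting permutations. Moreover, the space
defined by $(*)$ is still $X$. Indeed, for each $O$ the sectors around the old
vertex are now separated by an arc or a tripod with the same ends as before. So
the part of $X$ made of the sheets in $O$ over a small half-ball has only been
changed by a homeomorphism of that half-ball, fixed on its frontier in $B$.

Identify $B$ with the polyhedron $Q$ of Lemma \ref{double/lem}. To the reflection
in each face of $Q$ assign the permutation of the region of $G$ containing that
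face. Adjacent faces get commuting permutations, and the dihedral angles are even
submultiples of $\pi$. Hence the Coxeter relations hold, and we have an action on
$\Omega$ of the reflection group $W_Q$ of $Q$. It is transitive because $X$ is
connected. Let $\Gamma$ be the stabilizer of a sheet, a finite index subgroup of
$W$. The space $\HH^3$ is obtained from $W_Q\times Q$ by identifying $(w,y)$ with
$(ws,y)$ whenever $y$ lies in the face with reflection $s$. Dividing by $\Gamma$
gives exactly $(*)$, so $\HH^3/\Gamma\cong X$.
\end{proof}

\section{Final remarks and questions}\label{remarks/sec}

In the proof of Theorem \ref{link/thm}, non-orientability served only to provide
some branched covering $M\to P^2\times S^1$. Thus the same link $U$ works for
every closed 3-manifold which has such a covering. On the other hand, $U$ is built
from all the grid polygons up to a certain length, and we made no attempt to keep
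it small.

\begin{question}
Is there a universal knot in $P^2\times S^1$?
\end{question}

Theorem \ref{orbifold/thm} holds as well for every lattice which contains one of
our groups $W$, such as the tetrahedral group $[4,3,5]$. Since every finitely
presented group is the fundamental group of a compact quotient of $\HH^3$
\cite{PP12}, all these lattices are telescopic in the sense of Panov and Petrunin.

If $X$ is a closed orientable manifold, then $\Gamma$ contains no reflection and
must preserve the orientation. So the rotation subgroup of $W$ is universal in the
classical sense. M.~Sakuma asked whether every hyperbolic orbifold with underlying
space $S^3$ is universal (cf.\ \cite{HLM10}). The answer is therefore positive for
the doubles of our polyhedra, but we do not settle the general question. Our
doubling argument already fails when a face has an angle $\pi/n$ with $n$ odd.

\begin{question}
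Does Theorem \ref{orbifold/thm} hold for every compact hyperbolic Coxeter
polyhedron?
\end{question}

Compactness of $X$ allowed us to use the same polyhedron $Q$ for all the sheets.
For open manifolds one would need a bound on the complexity of the corner graph.

\begin{question}
Is every open 3-manifold the quotient of $\HH^3$ by a subgroup of the reflection
group of the right-angled dodecahedron?
\end{question}

\end{document}
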